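\documentclass[11pt]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\lcm}{lcm}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cL}{\mathcal{L}}

\begin{document}

\title[Components and fibers for equivelar tori]{Components and fibers of the
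versal deformation of equivelar Stanley-Reisner tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The versal family of the Stanley-Reisner scheme of an equivelar torus is
constructed explicitly. All its fibers and all irreducible components of its
base are described by periodic tilings. Different smoothing components can
carry different types of polarization, and every monomial singularity occurs
on some base. The normalized smoothing component is $\Q$-Gorenstein for no
triangulation other than the M\"obius torus. These results settle two
conjectures of Christophersen.
\end{abstract}

\maketitle

\section*{Introduction}

Once the equations of a versal base space are known, one wants to know its
components and the varieties lying over them. Let $T$ be a triangulated torus
with $n$ vertices, all of valency six, and let $X$ be its polarized
Stanley-Reisner scheme. Altmann and Christophersen \cite{AC} showed that the
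versal base of $X$ is cut out by $3n$ quadratic binomials. Christophersen
\cite{Ch} then studied the \emph{main components}, those lying in no
coordinate hyperplane. He counted them, described them as toric varieties,
and showed that they are the only smoothing components
\cite[Theorem 5.4]{Ch}.

The other components and the singular fibers were treated in \cite{Ch} for
one case, the M\"obius torus $T_7$, with the help of a computer. This example
led to two conjectures. The first \cite[\S7.3]{Ch} says that the general
fiber over a non-smoothing component is a union of toric surfaces, read off
from a tiling obtained by erasing edges of $T$. The second
\cite[\S7.2]{Ch} says that $T_7$ is the only triangulation whose smoothing
component is given by a reflexive cone.

Here we determine all components and all fibers for every $T$, including the
non-polyhedral maps left aside in \cite{Ch}. The statements are collected in
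Section~\ref{overview}. In Section~\ref{analysis} we stratify the base by
tilings and decide which strata give components. Their dimension can be as
large as $4n/3$, whereas the main components have dimension $n+2$. We also
show that every monomial singularity occurs on the base for suitable $T$.

In Section~\ref{deformations} we write down the versal family and find its
fibers. The first conjecture turns out to be true, up to normalization,
whenever the tiles are bounded. Tiles can also be infinite strips, and these
give elliptic ruled surfaces. In Section~\ref{moduli} we compute the type of
polarization on each main component. It varies with the component, which
corrects an assertion in \cite[\S2]{Ch}. The last section proves the second
conjecture in a stronger form.

The family is an instance of Mumford's construction \cite{Mu,AN}; see
\cite{EGS} for the analytic version. The description of degenerate abelian
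varieties by periodic decompositions, with moduli modelled on semigroup
algebras, is due to Alexeev \cite{Al}, who also found extra components
\cite{Al2}. What has to be checked here is that the construction works over
the whole of our reducible and non-reduced base. The stratification is the
cellular decomposition of Eisenbud and Sturmfels \cite{ES}, and our weighted
tilings are periodic versions of the honeycombs of Knutson and Tao
\cite{KT}.

We work over $\C$. The only computer-assisted result that we use is
\cite[Theorem 7.1]{Ch}, which says that the cone of $T_7$ is reflexive. We do
not determine the individual $T$ for which the base is reduced or the
smoothing component is normal.

\section{Preliminaries}

\subsection{Equivelar tori and their base spaces}\label{tori}
Let $\TT$ be the vertex lattice of the tessellation $\{3,6\}$ of the plane by
equilateral triangles. Let $\tau_1,\tau_2,\tau_3$ be edge vectors with sum
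zero. In cyclic order the six edge vectors are
\[
(v_0,\dots,v_5)=(\tau_1,-\tau_3,\tau_2,-\tau_1,\tau_3,-\tau_2),
\qquad v_{a-1}+v_{a+1}=v_a\quad(a\in\Z/6).
\]
We normalize determinants by $\det(v_0,v_1)=1$.

Fix a sublattice $\Gamma\subset\TT$ of index $n$ and put $T=\{3,6\}/\Gamma$
and $G=\TT/\Gamma$. Let $d$ be the largest integer with
$\Gamma\subset d\,\TT$, so that $G\simeq\Z/d\times\Z/(n/d)$. We call $T$
\emph{polyhedral} if it is a simplicial complex. This holds, for instance,
if $\Gamma\subset3\TT$. Let $E$ be the set of the $3n$ edges of $T$. Subsets
of $E$ and functions on $E$ are identified with their periodic lifts.

Take a variable $t_e$ for each $e\in E$ and write $t_{p,a}$ for the variable
of $[p,p+v_a]$. Let $R$ be the quotient of $\C[t_e]$ by the relations
\begin{equation}\label{rel}
t_{p,a}\,t_{p,a+1}=t_{p,a+3}\,t_{p,a+4}\qquad(p\in G,\ a\in\Z/6),
\end{equation}
and put $B=\Spec R$. These are the minors in \cite[(2.1)]{Ch}. As $B$ is a
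cone, it has the same irreducible components as its germ at $0$.

The Stanley-Reisner scheme $\widetilde X$ of $\{3,6\}$ is a locally finite
union of projective planes on which $\Gamma$ acts freely. Let $(X,L)$ be the
quotient of $(\widetilde X,\mathcal O(1))$. For polyhedral $T$ this is the
projective Stanley-Reisner scheme of $T$, as one sees on the standard charts.
In general it is a quotient of such a scheme by a free action of a finite
group. We write $\Def^a_X$ for the functor of deformations of $(X,L)$.

\begin{theorem}[{\cite[Theorem 6.10]{AC}, \cite[Theorem 2.2]{Ch}}]\label{ac}
If $T$ is polyhedral, then the completion $\widehat R$ of $R$ at the origin
is a hull of $\Def^a_X$.
\end{theorem}

\subsection{Tilings}
A \emph{tiling} is a subset $P\subset E$ with the following property: if two
consecutive edges at a vertex are not in $P$, then neither are the two
opposite edges. By \eqref{rel}, the tilings are exactly the sets
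$\{e:t_e=0\}$ with $t\in B$. Thus $B$ is the disjoint union of the non-empty
\emph{strata}
\[
D_P=\{t\in B: t_e=0\iff e\in P\}.
\]

The closures of the connected components of the complement of $P$ in the
plane are the \emph{tiles}. A vertex is \emph{interior} if it is on no edge
of $P$, \emph{flat} if it is on exactly two opposite edges of $P$, and a
\emph{corner} otherwise. At a corner all angles are less than $\pi$. Hence
the tiles are convex and meet face to face.

An unbounded tile contains two $\Gamma$-equivalent triangles, so it is stable
under a non-zero translation. It is therefore the plane or a strip, and the
neighbors of a strip are strips. This leaves three kinds of tilings, to which
we attach two numbers.
\[
\begin{array}{l|c|l}
\text{tiles}&\delta(P)&g(P)\\ \hline
\text{the plane }(P=\emptyset)&2&d\\
\text{parallel strips}&1&\gcd\text{ of $d$ and the lattice widths}\\
\text{polygons}&f_0-f_2&\gcd\text{ of the lattice lengths of the sides}
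\end{array}
\]
Here $f_0,f_1,f_2$ are the numbers of $\Gamma$-orbits of corners, sides and
polygons.

\subsection{Motions and weights}
A \emph{motion} of $P$ is a function $\xi:G\to\TT$ that vanishes at the
corners and is parallel to $P$ at the flat vertices. Let $C_P$ be the group
of motions. For an edge $e=[p,q]$ put
\[
\partial\xi(e)=\det\bigl(q-p,\ \xi(p)-\xi(q)\bigr).
\]
Thus $\partial\xi(e)=0$ means that moving the vertices by $\xi$ keeps $e$
parallel to itself. If $\xi\in C_P$, then $\partial\xi$ vanishes on $P$. If
$P'\subset P$ are tilings, then $C_P\subset C_{P'}$.

A \emph{weight on $P$ over $P'$} is a function $w:E\to\Z$, supported on
$P\setminus P'$, whose resultant $\sum_a w([p,p+v_a])\,v_a$ is zero at the
interior vertices $p$ of $P'$ and parallel to $P'$ at its flat vertices.
Equivalently, $\sum_e w(e)\,\partial\xi(e)=0$ for all $\xi\in C_{P'}$. The
weights form a lattice $W(P,P')$. A weight is \emph{positive} if it is
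positive on all of $P\setminus P'$.

\begin{definition}
A tiling $P'\subsetneq P$ is an \emph{elementary coarsening} of $P$ if
$\delta(P')=\delta(P)+1$ and $W(P,P')$ is generated by a single positive
weight. We call $P$ \emph{extremal} if it has no elementary coarsening.
\end{definition}

\section{Overview}\label{overview}

Unless stated otherwise $T$ need not be polyhedral. Let $B^\circ$ be the open
analytic subspace of $B$ where all $|t_e|<1$.

\begin{theorem}\label{family}
There is a proper flat family $\cX\to B^\circ$, with a line bundle $\cL$,
whose completion at $0$ is a hull of $\Def^a_X$. For $t\in D_P\cap B^\circ$
the fiber $\cX_t$ is reduced. Its irreducible components correspond to the
$\Gamma$-orbits of tiles of $P$ and are glued as the tiles are. The
normalization of the component belonging to a tile $F$ is
\begin{enumerate}
\item the polarized toric surface of $F$, if $F$ is a polygon;
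\item a $\mathbb P^1$-bundle over an elliptic curve, if $F$ is a strip;
\item an abelian surface, equal to $\cX_t$, if $F$ is the plane.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{components}
For every tiling $P$ there is an isomorphism of algebraic groups
\[
D_P\simeq(\C^*)^{n+\delta(P)}\times\Z/g(P).
\]
The irreducible components of $B$ are exactly the closures of the connected
components of the $D_P$ with $P$ extremal.
\end{theorem}

The empty tiling gives the $d$ main components, of dimension $n+2$, that were
found in \cite{Ch}. Let $S$ be the one through $(1,\dots,1)$ and let
$\widetilde S$ be its normalization.

\begin{theorem}\label{types}
The main components can be labeled by the $d$-th roots of unity $\zeta$, with
$S$ labeled by $1$, in such a way that the following holds. If $\zeta$ has
order $m$, the smooth fibers over the component $\zeta$ are polarized of type
$(d/m,\,nm/d)$.
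\end{theorem}

The base for $T_7$ is reduced \cite[\S7.3]{Ch}. In general the scheme
structure satisfies a monomial version of Vakil's Murphy's law \cite{Va}.

\begin{theorem}\label{murphy}
For every proper monomial ideal $J\subset\C[x_1,\dots,x_r]$ there are a
polyhedral $T$, an integer $s$, and points $t\in B$ arbitrarily close to $0$
with
\[
\widehat{\mathcal O}_{B,t}\simeq\C[[x_1,\dots,x_r,y_1,\dots,y_s]]/(J).
\]
In particular, embedded components and components of any multiplicity occur.
\end{theorem}

The variety $\widetilde S$ is the affine toric variety of a cone $\sigma$,
recalled in Section~\ref{T7}. The dual cone $\sigma^\vee$ is always a
Gorenstein cone \cite[\S4.4]{Ch}, so it is reflexive if and only if
$\widetilde S$ is Gorenstein.

\begin{theorem}\label{gorenstein}
The variety $\widetilde S$ is $\Q$-Gorenstein exactly in the following cases,
and in these it is Gorenstein:
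\begin{enumerate}
\item some $\tau_k$ lies in $\Gamma$;
\item $\Gamma=2\TT$;
\item $n=3$ and $\tau_1=\tau_2=\tau_3$ in $G$;
\item $T=T_7$, that is, $G=\Z/7$ and $\{\tau_1,\tau_2,\tau_3\}=\{1,2,4\}$.
\end{enumerate}
In particular $T_7$ is the only polyhedral torus with a reflexive cone.
\end{theorem}

\section{Analysis}\label{analysis}

\subsection{The strata}
On $D_P$ the relations \eqref{rel} at a corner all read $0=0$. At a flat
vertex one relation survives, and at an interior vertex all three do. If
$\xi$ equals $v_a$ at $p$ and is zero elsewhere, then $\pm\partial\xi$ is the
exponent vector of $t_{p,a+1}t_{p,a+2}-t_{p,a+4}t_{p,a+5}$. Hence $D_P$ is
the diagonalizable group with character group
\[
M_P=\Z^{E\setminus P}/\partial C_P .
\]
For $P'\subset P$ there is a natural map $M_P\to M_{P'}$. Its dual
$\pi:D_{P'}\to D_P$ replaces the coordinates in $P\setminus P'$ by zero.

\begin{proposition}\label{strata}
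The group $M_P$ has rank $n+\delta(P)$, and its torsion subgroup is cyclic of
order $g(P)$. For $P'\subset P$ the map $M_P\to M_{P'}$ is injective on
torsion.
\end{proposition}

\begin{proof}
Let $K$ be an abelian group and let $\xi\in C_P\otimes K$ satisfy
$\partial\xi=0$. For every edge $e=[p,q]$ we have
$\xi(q)-\xi(p)=(q-p)\otimes\beta_e$ with $\beta_e\in K$. Summing around a
triangle shows that its three $\beta_e$ agree. So
\[
\xi(p)=\xi(0)+p\otimes\beta
\]
for a single $\beta\in K$.

For $K=\Z$ periodicity forces $\beta=0$. Thus $\ker\partial$ consists of the
constant motions, and its rank $\rho$ is $2$, $1$ or $0$ for the three kinds
of tilings. Let $n_1$ and $n_2$ count the flat and interior vertices, and put
$f_0=f_1=0$ if there are no corners. Then $|P|=n_1+f_1$ and
$n=f_0+n_1+n_2$, so
\[
\rank M_P=3n-(n_1+f_1)-(n_1+2n_2)+\rho=n+2f_0-f_1+\rho .
\]
This equals $n+\delta(P)$, since $f_0-f_1+f_2=0$ for polygons.

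The torsion of $M_P$ is naturally isomorphic to the quotient of
$\ker(\partial\otimes\Q/\Z)$ by $(\ker\partial)\otimes\Q/\Z$. Hence it is the
group of those $\beta\in\Q/\Z$ that occur above. This identification is
compatible with $M_P\to M_{P'}$, which proves the last claim.

It remains to see which $\beta$ occur. Periodicity means $d\beta=0$. For
strips, $\xi(0)$ can be chosen to make $\xi$ parallel to all the lines of $P$
if and only if every width kills $\beta$. For polygons, $\xi(0)$ can be
chosen to make $\xi$ vanish at all corners if and only if every side length
kills $\beta$, and such a $\xi$ is automatically periodic and parallel to
the sides. In each case the condition is $g(P)\beta=0$.
\end{proof}

\subsection{The components}
A stratum $D_P$ can meet $\overline{D_{P'}}$ only if $P'\subset P$.

\begin{lemma}\label{closure}
Let $P'\subset P$. If $W(P,P')$ contains a positive weight, then
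$\overline{D_{P'}}\cap D_P=\pi(D_{P'})$. Otherwise this intersection is
empty.
\end{lemma}

\begin{proof}
A weight $w$ defines a one-parameter subgroup $z\mapsto z^w$ of $D_{P'}$. If
$w$ is positive, then $\lim_{z\to0}z^wt'=\pi(t')$ for all $t'\in D_{P'}$.

Conversely let $t\in\overline{D_{P'}}\cap D_P$. Choose an analytic arc in
$D_{P'}$ tending to $t$. The orders of vanishing of its coordinates form a
positive weight. Moreover, a Laurent monomial in the variables outside $P$
that equals $1$ on $D_{P'}$ equals $1$ at $t$. So $t$ is killed by
$\ker(M_P\to M_{P'})$, which means $t\in\pi(D_{P'})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{components}]
The first statement follows from Proposition~\ref{strata}. Since $W(P,P')$ is
dual to the cokernel of $M_P\to M_{P'}$, we also get
\begin{equation}\label{rankW}
\rank W(P,P')=\delta(P')-\delta(P)+\rank\ker(M_P\to M_{P'}).
\end{equation}
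Let $Z$ be a connected component of $D_P$. Then $\overline Z$ fails to be a
component of $B$ if and only if $Z\subset\overline{D_{P'}}$ for some
$P'\subsetneq P$.

Suppose that $P'$ is an elementary coarsening of $P$. By \eqref{rankW} the
kernel of $M_P\to M_{P'}$ is finite, so it is zero by
Proposition~\ref{strata}. Thus $\pi$ is onto, and Lemma~\ref{closure} gives
$D_P\subset\overline{D_{P'}}$.

Conversely suppose that $Z\subset\overline{D_{P'}}$ with $P'\subsetneq P$. By
Lemma~\ref{closure} there is a positive weight $w\in W(P,P')$, and
$M_P\to M_{P'}$ has finite kernel. Choose $P'\subsetneq P$ maximal with these
two properties. If $\rank W(P,P')\ge2$, the cone of non-negative weights has
a non-zero integral point $w'$ on its boundary. Then $P''=P'\cup\supp w'$ lies
strictly between $P'$ and $P$. It is a tiling, being the zero set of the
point $\lim_{z\to0}z^{w'}$ of $B$. The restriction of $w$ to
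$P\setminus P''$ is a positive weight over $P''$, and $M_P\to M_{P''}$ has
finite kernel because $M_P\to M_{P'}$ factors through it. This contradicts
maximality. So the rank is $1$, and by \eqref{rankW} the coarsening $P'$ is
elementary.
\end{proof}

The case $P'=\emptyset$ of Lemma~\ref{closure} tells us which fibers lie over
a smoothing component. A multiplicative obstruction of a similar kind appears
in Nishinou's work on tropical curves in abelian surfaces \cite{Ni}.

\begin{corollary}
A point $t\in D_P$ lies on a main component if and only if $W(P,\emptyset)$
contains a positive weight and $\prod_{e\notin P}t_e^{\partial\xi(e)}=1$ for
every $\xi:G\to\TT$ that keeps all edges of $P$ parallel to themselves.
\end{corollary}

Let $\TT_3\subset\TT$ be the sublattice of index $3$ spanned by the
$\tau_i-\tau_j$.

\begin{corollary}
If $n>6$, then $\dim B\le 4n/3$, with equality if and only if
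$\Gamma\subset\TT_3$.
\end{corollary}

\begin{proof}
We have $n+2<4n/3$, so only tilings by polygons matter. For these
\[
\delta(P)=f_1-2f_2=\tfrac12\sum_F(\#\text{sides of }F-4).
\]
A tile has at most six sides. If it has five or six, it has an interior
lattice point, as every such convex lattice polygon does, and so it contains
at least six triangles. There are $2n$ triangles in all. Hence
$\delta(P)\le n/3$, with equality exactly when all tiles are unit hexagons.
Such a tiling has period lattice $\TT_3$.
\end{proof}

\begin{example}\label{stripex}
Let $P$ consist of $j\ge1$ orbits of parallel lines. The only coarsening with
$\delta=2$ is $\emptyset$, and $\rank W(P,\emptyset)=j$. So $P$ is extremal
exactly when $j\ge2$. Hence strips occur at the general point of some
component if and only if some $\tau_k$ fails to generate $G$.
\end{example}

\begin{example}
Suppose that $P$ is a tiling by polygons with all corners trivalent. The
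tiles are hexagons, $\delta(P)=f_2$, and the only coarsening is $\emptyset$.
If $f_2\ge2$, then $P$ is extremal and gives components of dimension $n+f_2$.

If $\Gamma\subsetneq3\TT_3$, start with the tiling by $n/27$ regular hexagons
of side $3$. Choose any proper subset of them, and push the sides of the
chosen hexagons outwards by one step. All sides keep positive length. This
gives $2^{n/27}-1$ different extremal tilings, so the number of components
can grow exponentially with $n$.
\end{example}

\subsection{Monomial singularities}
Let $t\in D_P$. The ring $\widehat{\mathcal O}_{B,t}$ is the quotient of
$\widehat{\mathcal O}_{D_P,t}[[t_e:e\in P]]$ by those relations \eqref{rel}
that involve edges of $P$. Write $\doteq$ for equality up to a unit of the
regular ring $\widehat{\mathcal O}_{D_P,t}$. At a vertex where $t_{p,0}$ is a
unit, the three relations are equivalent to
\[
t_{p,1}=t_{p,3}t_{p,4}/t_{p,0},\qquad t_{p,5}=t_{p,2}t_{p,3}/t_{p,0}.
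\]
This gives the following complete rules for five kinds of vertices.
\begin{enumerate}
\item[(a)] At a flat vertex, or where just two lines cross, opposite
variables agree up to a unit.
\item[(b)] At a trivalent corner the three variables agree up to units.
\item[(c)] Suppose that a path bends, with angle $2\pi/3$, while crossing a
line in the third direction. The two variables of the path agree up to a
unit; call them $x$. If $z$ and $z'$ are the variables of the line inside and
outside the angle, then $z'\doteq xz$.
\item[(d)] Suppose that a path with variable $x$ ends at the crossing of two
lines. Then each line has a relation $z'\doteq xz$ between its two variables.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{murphy}]
Use coordinates with $\tau_1=(1,1)$, $\tau_2=(-1,1)$ and $\tau_3=(0,-2)$. We
draw a graph on $\R^2/\Z^2$ with rational vertices, whose edges are vertical
or have slope $\pm1$ and whose vertices are of the kinds just listed. After
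dilation by a sufficiently divisible integer it becomes a tiling $P$ of a
polyhedral torus. The graph has three parts.

The \emph{wires} are graphs of piecewise linear functions on
$[\frac14,\frac34]$ with slopes $\pm1$, lying in disjoint horizontal bands.
By the rules, each wire $i$ will carry one variable $x_i$, up to units.

The \emph{rods} are vertical segments with distinct abscissae in
$(\frac14,\frac34)$. A rod is specified by two non-empty sets $A,A'$ of
wires, with $A$ entirely below $A'$. It runs from the lowest wire of $A$ to
the highest wire of $A'$. At its abscissa we give the wires of $A$ a peak,
those of $A'$ a valley, and the other wires no bend. Following the rod from
both ends, we see from (a), (b) and (c) that it imposes exactly one relation,
\[
\prod_{i\in A}x_i\doteq\prod_{i\in A'}x_i .
\]

The wires need further bends to stay in their bands, and we place these at
new, distinct abscissae. The \emph{guards} are closed straight lines. We draw
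a vertical guard through each further bend. Through each end of a wire we
draw two guards, in the two directions transverse to the wire. Shortening the
wires slightly, one end at a time, we can avoid the finitely many positions
at which one of these two guards would pass through an earlier vertex or
overlap an earlier edge. Then each guard has exactly one vertex of kind (c)
or (d), and all its other vertices are of kind (a). Going once around it
gives $z\doteq x_iz$, hence $z=0$. So the variables of the guards vanish, and
the guards impose no relation on the wires.

Now let $K$ exceed all exponents in the monomial generators of $J$. For each
of $x_1,\dots,x_r$ take $K$ lower and $K$ upper wires, with all lower wires
below all upper ones. Identify these $2K$ variables up to units by rods with
$|A|=|A'|=1$, along a spanning tree of the complete bipartite graph. For each
generator $x^m$ of $J$ add a rod imposing $x^m\doteq x^mx_1$, which is
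equivalent to $x^m=0$. Then
$\widehat{\mathcal O}_{B,t}\simeq
\widehat{\mathcal O}_{D_P,t}[[x_1,\dots,x_r]]/(J)$ for every $t\in D_P$.
Finally, $D_P$ is stable under scaling, so it comes arbitrarily close to $0$.
\end{proof}

\section{Deformations}\label{deformations}

\subsection{Heights}
Put $C=\TT\times\Z_{>0}$. We say that $u=(x,k)\in C$ \emph{lies in} a subset
of the plane if $x/k$ does, and we identify $p\in\TT$ with $(p,1)$. For
triangles $\Delta,\Delta'$ of $\{3,6\}$ with a common edge $e$, let
$\ell=\ell_{\Delta,\Delta'}$ be the primitive linear form on $\TT\times\Z$
that vanishes on $e$ and is positive inside $\Delta'$.

The next lemma replaces the convex function in Mumford's construction. Its
proof avoids cancellation, since the $t_e$ may be zero divisors in $R$.

\begin{lemma}\label{heights}
There are unique monomials $h_\Delta(u)\in R$ such that $h_\Delta(u)=1$ if
$u$ lies in $\Delta$, and
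\begin{equation}\label{wall}
h_\Delta(u)=t_e^{\ell(u)}\,h_{\Delta'}(u)\qquad\text{whenever }\ell(u)\ge0 .
\end{equation}
The monomial $c(u,u')=h_{\Delta_0}(u)h_{\Delta_0}(u')$ is the same for all
$\Delta_0$ in which $u+u'$ lies. For every $\Delta$,
\begin{equation}\label{mult}
h_\Delta(u)\,h_\Delta(u')=c(u,u')\,h_\Delta(u+u').
\end{equation}
\end{lemma}

\begin{proof}
Choose $\Delta_0$ in which $u$ lies, and a minimal gallery of triangles from
$\Delta$ to $\Delta_0$. Each step crosses a line towards $\Delta_0$, so it
has $\ell(u)\ge0$. We are forced to define $h_\Delta(u)$ as the product of
the $t_e^{\ell(u)}$ over the steps.

The tessellation is a Coxeter complex, so two minimal galleries with the same
ends are connected by braid moves \cite[Chapter 2]{Ro}. Such a move replaces
three steps around a vertex $p$ by the three steps on the other side. Say
these cross the edges numbered $0,1,2$ and $5,4,3$ at $p$. Opposite edges get
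the same exponent. Since $v_1=v_0+v_2$, the exponents of the edges $0,1,2$
are $\alpha,\alpha+\beta,\beta$ for some $\alpha,\beta\ge0$. By \eqref{rel},
\[
(t_{p,0}t_{p,1})^\alpha(t_{p,1}t_{p,2})^\beta
=(t_{p,3}t_{p,4})^\alpha(t_{p,4}t_{p,5})^\beta .
\]
So $h_\Delta(u)$ does not depend on the gallery.

Equation \eqref{wall} is now clear if $\Delta'$ is on the side of $\Delta_0$.
Otherwise $\ell(u)=0$, and it follows by exchanging $\Delta$ and $\Delta'$.
If $u$ lies in $\Delta$, every line crossed contains $u$, so $h_\Delta(u)=1$.

Next put $k_\Delta=h_\Delta(u)h_\Delta(u')$. We claim that
$k_\Delta=t_e^{\ell(u+u')}k_{\Delta'}$ whenever $\ell(u+u')\ge0$. This is
clear if $\ell(u)$ and $\ell(u')$ are both non-negative. If
$\ell(u)>0>\ell(u')$, then
\[
k_\Delta=t_e^{\ell(u+u')}\,h_{\Delta'}(u)\cdot t_e^{-\ell(u')}h_\Delta(u')
=t_e^{\ell(u+u')}k_{\Delta'} .
\]
Apply the claim along a minimal gallery from $\Delta$ to a triangle
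$\Delta_0$ in which $u+u'$ lies. We get
$k_\Delta=k_{\Delta_0}h_\Delta(u+u')$, which proves the remaining statements.
\end{proof}

\subsection{The family}
Define a free $R$-module, graded by the last coordinate of $u$, with a
commutative product:
\[
A=R\oplus\bigoplus_{u\in C}R\,z^u,\qquad z^uz^{u'}=c(u,u')\,z^{u+u'}.
\]
The product is associative. Indeed, if $u+u'+u''$ lies in $\Delta$, then by
\eqref{mult} both bracketings of $z^uz^{u'}z^{u''}$ have the coefficient
$h_\Delta(u)h_\Delta(u')h_\Delta(u'')$. Translations by $\Gamma$ act on $A$
as $R$-algebra automorphisms.

Put $x_p=z^{(p,1)}$. If $u$ lies in $\Delta$, then $z^u$ is a monomial in the
$x_p$ of the three vertices of $\Delta$. So $\widetilde{\cX}=\Proj A$ is
separated and flat over $B$, it is covered by the charts
$U_p=\{x_p\ne0\}$, and $\mathcal O(1)$ is invertible. The monomial $c(u,u')$
has positive degree unless $u$ and $u'$ lie in a common triangle, in which
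case it is $1$. So the fiber over $0$ is $\widetilde X$.

Let $y_a=x_{p+v_a}/x_p$. Any $q\in\TT$ can be written as
$p+\alpha v_a+\beta v_{a+1}$ with $\alpha,\beta\ge0$. Let $\Delta$ be the
triangle with vertices $p$, $p+v_a$, $p+v_{a+1}$. Multiplying $x_q$ by a high
power of $x_p$ gives
\begin{equation}\label{chart}
x_q/x_p=h_\Delta(q)\,y_a^\alpha\,y_{a+1}^\beta .
\end{equation}
Thus $U_p$ is a closed subscheme of $B\times\C^6$. We also note the equation
\begin{equation}\label{node}
y_{a-1}\,y_{a+1}=t_{p,a}\,y_a .
\end{equation}

\begin{lemma}
Over $B^\circ$ the group $\Gamma$ acts freely and properly discontinuously on
the analytic space $\widetilde{\cX}$, and the quotient is proper over
$B^\circ$.
\end{lemma}

\begin{proof}
In \eqref{chart} put $D=\alpha+\beta$. A minimal gallery from $\Delta$ to $q$
crosses $D-1$ parallel lines with exponents $D-1,\dots,1$. So $h_\Delta(q)$
has degree at least $\binom D2$. On a compact subset of $U_p|_{B^\circ}$ it
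follows that $|x_q/x_p|\le\epsilon^{\binom D2}M^D$ for constants
$\epsilon<1$ and $M$. Hence the sets
\[
K_p=\{\,|x_q|\le|x_p|\text{ for all }q\,\}
\]
form a locally finite cover of $\widetilde{\cX}|_{B^\circ}$. Each $K_p$ is
closed in $B^\circ\times\{|y_a|\le1\}$, so it is proper over $B^\circ$. The
group $\Gamma$ permutes their indices freely, with $n$ orbits. Hence the
action is properly discontinuous with proper quotient. It is free because
$\Gamma$ has no torsion.
\end{proof}

Let $(\cX,\cL)$ be the quotient of $(\widetilde{\cX},\mathcal O(1))$ over
$B^\circ$. It is a proper flat family with central fiber $(X,L)$. By the
estimate above, the series
\[
\vartheta_p=\sum_{\gamma\in\Gamma}x_{p+\gamma}\qquad(p\in G)
\]
converge to sections of $\cL$. For polyhedral $T$ they restrict to the
coordinates of $X\subset\mathbb P^{n-1}$, so they embed all nearby fibers.

\subsection{The fibers}\label{fibers}
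Fix $t\in D_P\cap B^\circ$ and evaluate all monomials at $t$. Let $F$ be a
tile and $\Delta\subset F$ a triangle. We claim that $h_\Delta(u)\ne0$ if and
only if $u$ lies in $F$. To see this, apply \eqref{wall} along the segment
from a general point of $\Delta$ to $u$. Every edge crossed before reaching
$u$ has a positive exponent. As $F$ is convex, one of these edges belongs to
$P$ exactly when $u$ does not lie in $F$.

Let $\C[F]$ be the graded semigroup algebra spanned by $1$ and the $\chi^u$
with $u$ lying in $F$, and put $Y_F=\Proj\C[F]$. By \eqref{mult} and the
claim,
\[
A_t\to\C[F],\qquad z^u\mapsto h_\Delta(u)\chi^u,
\]
is a surjective homomorphism. Its kernel is spanned by the $z^u$ with $u$ not
lying in $F$. These prime ideals have intersection zero. So
$\widetilde{\cX}_t$ is the reduced, locally finite union of the normal toric
surfaces $Y_F$. Two of them meet along the toric stratum of $F\cap F'$.

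The components of $\cX_t=\widetilde{\cX}_t/\Gamma$ therefore have the
normalizations $Y_F/\Gamma_F$, where $\Gamma_F$ is the stabilizer of $F$.
Inside $F$ equation \eqref{wall} holds for either sign of $\ell(u)$. Hence
for $\gamma\in\Gamma_F$ and $u=(x,k)$ lying in $F$, the ratio
\begin{equation}\label{ratio}
h_\Delta(x+k\gamma,k)/h_\Delta(u)=h_{\Delta-\gamma}(u)/h_\Delta(u)
\end{equation}
is a character in $u$. Thus $\Gamma_F$ acts on $Y_F$ through its torus.

If $F$ is a polygon, then $\Gamma_F=0$. If $F$ is a strip, then
$Y_F\simeq\C^*\times\mathbb P^1$ and $\Gamma_F\simeq\Z$. This group acts
properly discontinuously on the boundary curves $\C^*$, so the quotient is a
$\mathbb P^1$-bundle over an elliptic curve. If $F$ is the plane, then
$\cX_t=(\C^*)^2/\Gamma$ is a compact complex torus. We show in
Section~\ref{moduli} that $\cL_t$ is then ample.

\subsection{Versality}
The following completes the proof of Theorem~\ref{family}.

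\begin{proposition}
The completion of $(\cX,\cL)$ at $0$ is a hull of $\Def^a_X$.
\end{proposition}

\begin{proof}
First let $T$ be polyhedral. By Theorem~\ref{ac} our family is induced by an
endomorphism of $\widehat R$. At a general point of the double line of an
edge $e$, the scheme $X$ is a normal crossing of two planes and the family is
given by \eqref{node} with $y_a$ a unit. So a tangent vector with $t_e\ne0$
gives a non-trivial first order deformation. The endomorphism is therefore
injective on the tangent space, hence surjective. A surjective endomorphism
of a Noetherian ring is an isomorphism.

For general $T$ we use an averaging argument, as in Rim's theory of
equivariant deformations \cite{Ri2}. Put $\Gamma'=3\Gamma$ and
$H=\Gamma/\Gamma'$, and mark the objects belonging to $\Gamma'$ with a prime.
The map $X'\to X$ is an \'etale $H$-cover. So deformations of $(X,L)$ are the
same as $H$-equivariant deformations of $(X',L')$ over bases with trivial
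action. The family $(\cX',\cL')$ is $H$-equivariant, the fixed subscheme of
$B'$ is $B$, and over $B^\circ$ we have $\cX=\cX'/H$.

Let $Y_1$ be an equivariant deformation of $(X',L')$ over a small extension
$A_1\to A_0$ of Artin rings. Suppose we are given an equivariant cartesian
morphism of pairs from $Y_1|_{A_0}$ to $(\cX',\cL')$. It extends to $Y_1$,
because the hull of a deformation groupoid is versal on the level of
morphisms \cite{Ri1}. Two extensions, including their maps of bases, differ
by derivations. So the extensions form a complex affine space on which $H$
acts affinely. The barycenter of an orbit is an equivariant extension, and
its map of bases factors through $B$. Thus our family is formally smooth over
$\Def^a_X$. Its tangent map is injective, since that of $\cX'$ is.
\end{proof}

\section{Moduli}\label{moduli}

Let $t\in D_\emptyset$, fix a triangle $\Delta$, and put
$\phi(p)=h_\Delta(p)\in\C^*$. By \eqref{ratio},
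\begin{equation}\label{quasi}
\phi(p+\gamma)=\alpha(\gamma)\,\omega(\gamma,p)\,\phi(p)
\qquad(\gamma\in\Gamma,\ p\in\TT),
\end{equation}
where $\omega(\gamma,\cdot)$ is a character of $\TT$. Computing
$\phi(p+\gamma+\gamma')$ in two ways shows that $\omega$ is bimultiplicative
and that
$\alpha(\gamma+\gamma')=\alpha(\gamma)\alpha(\gamma')\omega(\gamma,\gamma')$.
In particular $\omega$ is symmetric on $\Gamma\times\Gamma$.

Every bimultiplicative $\omega:\Gamma\times\TT\to\C^*$ with this symmetry
occurs. Indeed, symmetry allows us to find $\alpha$. Choose $\phi$ freely on
coset representatives and extend it by \eqref{quasi}. For an edge $[p,q]$
with opposite vertices $r,s$ put
$t_{[p,q]}=\phi(r)\phi(s)/\phi(p)\phi(q)$. These numbers are periodic and
satisfy \eqref{rel}. By \eqref{wall} the resulting $h_\Delta$ differs from
$\phi$ by a constant times a character, so it gives the same $\omega$.

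\begin{proof}[Proof of Theorem~\ref{types}]
Choose a basis $b_1,b_2$ of $\TT$ such that $\gamma_1=db_1$ and
$\gamma_2=(n/d)b_2$ form a basis of $\Gamma$. Put
\[
\zeta(t)=\omega(\gamma_1,b_2)^{n/d^2}\,\omega(\gamma_2,b_1)^{-1}.
\]
The symmetry of $\omega$ says exactly that $\zeta^d=1$. So $\zeta$ is a
homomorphism from $D_\emptyset$ onto the $d$-th roots of unity. Since
$D_\emptyset$ has $d$ connected components, they are the fibers of $\zeta$.

Now let $t\in D_\emptyset\cap B^\circ$ and write $\omega=\exp(2\pi iZ)$ with
$Z:\Gamma\times\TT\to\C$ bilinear. By Section~\ref{fibers}, $\cX_t$ is the
quotient of $\Hom(\TT,\C)$ by the lattice of all $\mu+Z(\gamma,\cdot)$, with
$\mu\in\Hom(\TT,\Z)$ and $\gamma\in\Gamma$. By \eqref{quasi} the factor of
automorphy of $\cL_t$ is $(\alpha(\gamma)\chi^\gamma)^{-1}$. The usual
formula \cite[\S2.1]{BL} shows that, up to sign, $c_1(\cL_t)$ is the
alternating form
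\[
\bigl((\mu,\gamma),(\mu',\gamma')\bigr)\mapsto
\mu(\gamma')-\mu'(\gamma)+Z(\gamma,\gamma')-Z(\gamma',\gamma).
\]
Its Pfaffian is $\pm n$. A non-degenerate line bundle with a non-zero section
on a complex torus is ample, and $\vartheta_0\ne0$. So $\cL_t$ is a
polarization.

In the obvious basis the only entries of the form that can be non-zero are,
up to sign, $d$, $n/d$ and $k=Z(\gamma_1,\gamma_2)-Z(\gamma_2,\gamma_1)$.
Since $\zeta=\exp(2\pi ik/d)$, the first elementary divisor is
$\gcd(d,k)=d/m$. The second is then $nm/d$.
\end{proof}

\begin{remark}
It is observed in \cite[\S2]{Ch} that automorphisms of $B$ permute the main
components transitively, and it is inferred that the families over them are
isomorphic. Theorem~\ref{types} shows that this inference fails whenever
$d>1$. The results of \cite{Ch} about $S$ itself are not affected. For
$\Gamma=3\TT$, the same union of $18$ planes in $\mathbb P^8$ smooths to
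surfaces of type $(3,3)$ over one component and of type $(1,9)$ over two
others.
\end{remark}

\section{The vertex minimal triangulation $T_7$}\label{T7}

\subsection{The cone of weights}
The cocharacter lattice of $S$ is $N=W(E,\emptyset)$, and $\widetilde S$ is
the toric variety of the cone $\sigma=\{w\ge0\}\subset N_\R$, of dimension
$n+2$. The edge $[p,p+\tau_k]$ has \emph{type} $k$, and we write $w_k(p)$ for
its weight. A function $w:E\to\Z$ lies in $N$ if and only if
\[
\psi_w(p)=w_k(p)-w_k(p-\tau_k)
\]
is independent of $k$. In particular $\psi_w(p)\ne0$ is possible only if
$\supp w$ has edges of all three types at $p$.

Let $m_k$ be the order of $\tau_k$ in $G$. The edges of type $k$ form
$c_k=n/m_k$ closed \emph{lines} of length $m_k$. Let $\psi:G\to\Z$ have sum
zero on every line. Then there is a unique $w^\psi\in\sigma\cap N$ with
$\psi_{w^\psi}=\psi$ that vanishes somewhere on every line. It spans a ray of
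$\sigma$ provided that $\psi\neq0$ and $\psi_{w}$ is proportional to $\psi$
for every $w\in N$ supported in $\supp w^\psi$. We write $[p]$ for the
indicator function of $p\in G$.

Recall that $\widetilde S$ is $\Q$-Gorenstein if and only if some rational
linear form $\lambda$ equals $1$ on the primitive generators of all rays of
$\sigma$. It is Gorenstein if moreover $\lambda$ is integral. \emph{Until the
last paragraph of this section we assume that $\lambda$ exists.}

The form $\lambda$ is unique, hence $G$-invariant, so it depends only on the
three sums $W_k=\sum_pw_k(p)$. The indicator function of a line is a
primitive generator of a ray. Therefore
\begin{equation}\label{lambda}
\lambda(w)=\sum_{k=1}^3\frac{W_k}{m_k}
=\sum_{\text{lines}}(\text{average of $w$ on the line}).
\end{equation}
Let $K=\langle\tau_1\rangle\cap\langle\tau_2\rangle\cap\langle\tau_3\rangle
\subset G$, and let $\kappa$ be its order. Each $\pi_k=(m_k/\kappa)\tau_k$
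generates $K$.

\begin{lemma}\label{kappa1}
If $\kappa=1$, then some $\tau_k$ lies in $\Gamma$, or $\Gamma=2\TT$.
\end{lemma}

\begin{proof}
For $w\in N$ we have $\sum_p\psi_w(p)\,p=-W_k\tau_k$ in $G$ for each $k$.
This element lies in $K=0$, so $m_k$ divides $W_k$. By \eqref{lambda} the
generator of any ray is then supported on edges of one type, so it is a line.
Hence $\sum c_k\ge\dim\sigma>n$, that is, $\sum1/m_k>1$.

If no $m_k$ is $1$, the two smallest orders are $2,2$ or $2,3$. In the second
case the third order is $6$ and the sum equals $1$. In the first case
$G=(\Z/2)^2$.
\end{proof}

\begin{lemma}\label{theta}
Let $\kappa\ge2$ and $\{i,j,k\}=\{1,2,3\}$. Write $\pi_k=u\pi_i=u'\pi_j$ with
$0<u,u'<\kappa$. Then $1+u+u'=\kappa$.
\end{lemma}

\begin{proof}
Take $\psi=[0]-[\pi_k]$. Then $w^\psi$ is the indicator function of three
segments from $0$ to $\pi_k$, one of each type. A vertex on all three
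segments lies in $K$, and the segment of type $k$ meets $K$ only in its ends.
So $w^\psi$ generates a ray, and
$1=\lambda(w^\psi)=(1+u+u')/\kappa$.
\end{proof}

\begin{lemma}\label{generate}
If $\kappa\ge2$, then every $\tau_k$ generates $G$.
\end{lemma}

\begin{proof}
Suppose not, and number the types so that $c_2\ge c_3$ and $c_2>1$. Any two
of the $\tau_k$ generate $G$. So $y\tau_1\in\langle\tau_k\rangle$ if and only
if $c_k\mid y$, for $k=2,3$. Thus $\pi:=\pi_1$ equals $s\tau_1$, where
$s=\lcm(c_2,c_3)$.

Put $b=1$ if $c_2=c_3$ and $b=c_3$ otherwise, and let $\eta=b\tau_1$. Then
$0<b<s$, and $0$ and $\eta$ lie on different lines of type $2$. If $y$ is
congruent to $0$ or $b$ modulo $c_2$, and also to $0$ or $b$ modulo $c_3$,
then our choice of $b$ forces $y\equiv0$ or $b$ modulo $s$. Consequently,
among the lines through $0$ and $\eta$, three of different types meet only in
points of $K\cup(\eta+K)$.

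Write $\pi=u\pi_2$, where $1\le u\le\kappa-2$ by Lemma~\ref{theta}. Choose
$j$ with $0<j<\kappa$ and $ju\equiv-1\pmod\kappa$. Then $j\ge2$. The function
\[
\psi=[0]-[\eta]+[\eta+(j-1)\pi]-[j\pi]
\]
has sum zero on every coset of $K$, hence on every line. The weight $w^\psi$
is supported on the lines through $0$ and $\eta$. Its part of type $1$ is the
indicator function of the two disjoint segments
\[
[0,b]\,\tau_1\quad\text{and}\quad[(j-1)s+b,\ js]\,\tau_1 .
\]
These meet $K\cup(\eta+K)$ only in their four ends.

Let $w\in N$ be supported in $\supp w^\psi$. Then $\psi_w$ is supported on
the four ends, and it takes opposite values at the two ends of each segment.
Summing along the line of type $2$ through $0$ gives
$\psi_w(0)=-\psi_w(j\pi)$. So $\psi_w$ is proportional to $\psi$, and
$w^\psi$ is the primitive generator of a ray.

Now $j\pi=(\kappa-1)\pi_2$ and $(1-j)\pi=(u+1)\pi_2$. Hence the averages of
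$w^\psi$ on the lines of type $2$ through $0$ and $\eta$ are
$(\kappa-1)/\kappa$ and $(u+1)/\kappa$. This gives $\lambda(w^\psi)>1$, a
contradiction.
\end{proof}

\subsection{The chiral case}
We may now assume $\kappa=n\ge2$. By Lemma~\ref{theta} we have
$\tau_3=u\tau_1=a\tau_2$ with $1+u+a=n$. After exchanging the types $1$ and
$2$ if necessary, $a\le u$. Identify $G$ with $\Z/n$ by $\tau_1=1$. Then
\begin{equation}\label{chiral}
(\tau_1,\tau_2,\tau_3)=(1,\,a,\,-a-1),\qquad n\mid a^2+a+1,\qquad n>2a .
\end{equation}
The values $a=1$ and $a=2$ give cases (3) and (4) of
Theorem~\ref{gorenstein}. To exclude the others we use the fact that odd
cycles give fractional vertices of packing polytopes, familiar from the
theory of perfect graphs \cite{Cv}.

\begin{lemma}\label{hole}
Assume \eqref{chiral} with $a\ge3$. There is a subset $U\subset\Z/n$ of odd
cardinality at least $3$ with the following properties.
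\begin{enumerate}
\item The gaps between cyclically consecutive points of $U$ are at most $a$,
and any two consecutive gaps add up to more than $a$.
\item The complement of $U$ contains a progression with difference $a$ and
$a$ terms.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $k$ be the least odd integer with $ka\ge n$, and put $D=ka-n$. Since $a$
is prime to $n$, we have $0<D<2a$. So $r=\lceil D/(a-1)\rceil$ is $1$, $2$ or
$3$.

We claim that $k\ge2r+1$. As $n>2a$, we have $k\ge3$. If $r=2$, then
$D\ge a$, so $(k-1)a\ge n>2a$ and $k\ge5$. If $r=3$, then $D=2a-1$, so
$n=(k-2)a+1$. In that case $(k-2)a\equiv-1\equiv(a+1)a\pmod n$, which forces
$k=a+3\ge6$. As $k$ is odd, $k\ge7$.

Start with $k$ gaps of length $a$ in cyclic order. Choose $r$ of them, no two
adjacent, and shorten each by at least $1$ and at most $a-1$, by $D$ in
total. The gaps now add up to $n$ and define a set $U$ satisfying (1).

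This set is a union of $r$ progressions with difference $a$. Since $a$
generates $\Z/n$, its complement is a union of at most $r$ such progressions.
The complement has
\[
n-k=k(a-1)-D\ge(k-r)(a-1)>r(a-1)
\]
elements, so one of these progressions has at least $a$ terms.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{gorenstein}]
In view of Lemmas~\ref{kappa1} and \ref{generate}, necessity follows once we
exclude \eqref{chiral} with $a\ge3$. In this case the elements of $N$ are
given by
\[
w_3(p)=x(p),\qquad
w_1(p)=z-\sum_{i=1}^{a+1}x(p+i),\qquad
w_2(p)=\sum_{i=0}^{a-1}x(p-ia)-y,
\]
where $x:\Z/n\to\Z$ and $y,z\in\Z$ are arbitrary. Indeed, since
$a^2\equiv-a-1$, all three types give $\psi_w(p)=x(p)-x(p+a+1)$. By
\eqref{lambda}, $\lambda(w)=z-y$.

Let $x$ be the indicator function of the set $U$ of Lemma~\ref{hole}, and
take $y=0$ and $z=2$. By (1), any $a+1$ consecutive residues contain at most
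two points of $U$, so $w\ge0$.

Suppose that $w'=(x',y',z')$ is supported in $\supp w$. Then $x'$ is
supported on $U$. By (2), $w_2$ vanishes on an edge whose sum involves no
point of $U$, so $y'=0$. Any two consecutive points $p,q$ of $U$ lie among
some $a+1$ consecutive residues, and $w_1$ vanishes on the corresponding
edge. So $x'(p)+x'(q)=z'$. As $|U|$ is odd, $x'=z'/2$ on $U$. Thus $w$ spans
a ray. It is primitive and has $\lambda(w)=2$, a contradiction.

Conversely, in cases (1) and (2) we have $\psi_w=0$ for all $w\in N$. This is
clear in case (1). In case (2) it follows from
$\psi_w(p+\tau_k)=-\psi_w(p)$ for $k=1,2,3$. So the lines form a basis of $N$
and $\widetilde S$ is smooth. In case (3) the relations \eqref{rel} are the
$2\times2$ minors of a generic $3\times3$ matrix, which define a normal
Gorenstein variety. Case (4) is \cite[Theorem 7.1]{Ch}. Finally, the first
three cases are not polyhedral, since their edge graphs have loops or
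multiple edges.
\end{proof}

\end{document}
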